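# Tight Converses for Distributed Computation of Sums: The Exact XOR Exponent and the Exact Rate of Gap-Hamming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two parties observe correlated memoryless sources and wish to learn $\sum_j f(X_j,Y_j)$, using $nR$ bits of communication in any number of rounds. We determine the optimal asymptotic performance in two settings. For sums modulo two, we give a single-letter formula for the exponent at which the advantage over guessing decays. For real sums, we show that an optimal protocol is equivalent to observing the normalized sum through a Gaussian channel, whose residual variance is a single-letter function of $R$. As a consequence, we obtain the leading constant in the randomized communication complexity of the Gap-Hamming problem, for every gap of order $\sqrt n$ and every error probability. The converses combine the change-of-measure argument with two further tools, a scaling argument for operator norms and a Stein identity.

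## I. Introduction

When the rate of a code is too small for reliable operation, one would like to know exactly how well the code can still do. For channel coding, the answer is the strong converse exponent of Arimoto [1] and Dueck and Körner [2]. For problems with auxiliary random variables, such answers are recent. Following the bounds of Oohama [3] and the change-of-measure argument of [4], [5], Watanabe [6] found the exact exponent for Wyner–Ziv coding and distributed function computation. There, one message is sent and the decoder must reproduce $f(X_j,Y_j)$ for every $j$. With interaction, the strong converse for boundedly many rounds is in [5], and the threshold for exponential decay was determined by Suruga [7].

Often only the sum of these values is wanted. Ahlswede and Csiszár [8] showed that one such number can be as costly as the whole source, and two instances have become central in communication complexity.

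The first is the sum modulo two. Without communication, the exponent of the advantage is known [9], [10]. With communication, exponential bounds are due to Yu [11] and Iyer and Rao [12]; see [13], [14] for XOR lemmas for information complexity. To our knowledge, no general formula for the exponent was known at positive rates.

The second is the sign of a real sum at the scale $\sqrt n$. Its basic case is the Gap-Hamming problem, which Chakrabarti and Regev [15] showed to require $\Omega(n)$ bits. See [16], [17] for other proofs, and [18] and its references for general $f$. The leading constant is known for set disjointness with vanishing error [19]. To our knowledge, it has remained open for Gap-Hamming.

In this paper, we solve both problems for every finite source and every $f$, with unrestricted interaction.

As an illustration, suppose that the parties hold $n$-bit strings whose Hamming distance differs from $n/2$ by at least $\sqrt n$. They must decide on which side it lies, with error probability at most $1/3$ on every such input. Corollary 1 shows that $cn+o(n)$ bits are necessary and sufficient, where $c=0.0322\ldots$, and that one message is enough.

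The usual change of measure conditions on the event that the output is correct. For sums this gives nothing, since a blind guess is correct with constant probability. We work instead along the hybrid strings $(x_1,\ldots,x_j,y_{j+1},\ldots,y_n)$. These are familiar from [20], [21], and the conditional independence that they create is central in [11]–[13]. For modulo-two sums, we factor the advantage into $n$ operators between consecutive hybrids and rescale each of them. The minimax theorem turns the best scaling into a probability distribution, which serves as the changed measure. For real sums, we extract from each summand a residual that is a martingale difference in two opposite directions. A coordinatewise analysis of conditional variance appears in [22]. Here the two-sided structure gives, by Stein's method [23], the exact limiting law.

For achievability modulo two, the difficulty is that errors are signed, so a lower bound on the probability of a good event is not enough. We use a variant of correlated sampling [24], [25] whose agreement probability is constant up to a superexponentially small error, followed by Grothendieck's inequality.

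*Notation and basic facts.* Information quantities and types are written as in [26], logarithms are to base 2, and $h$ is the binary entropy. We put $X^j=(X_1,\ldots,X_j)$ and $X_j^+=(X_{j+1},\ldots,X_n)$. The norm $\|\cdot\|$ is the Euclidean norm of a vector or the spectral norm of a matrix. We write $\langle p,s\rangle=\sum_xp(x)s(x)$, and $\mathrm Q$ is the standard normal tail function.

## II. Problem Formulation and Results

Let $(X^n,Y^n)$ be i.i.d. with distribution $P$ on a finite set $\mathcal X\times\mathcal Y$. Alice observes $X^n$ and Bob observes $Y^n$. A *protocol of rate $R$* is a binary tree of depth at most $nR$, in which a designated party sends one bit at each internal node. Shared and private randomness are allowed. For average-case criteria the randomness can be fixed, so in the converses we consider deterministic protocols. The inputs that produce a transcript $m$ then form a rectangle $\mathcal A_m\times\mathcal B_m$.

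A *test process* is a family $(\tilde X,\tilde Y,U_1,\ldots,U_r)$ of finite-valued random variables, with $(\tilde X,\tilde Y)$ in $\mathcal X\times\mathcal Y$. Both $r$ and the joint distribution are arbitrary. Write $U=U^r$ and
$$a_t=I(U_t\wedge\tilde X|\tilde Y,U^{t-1}),\qquad b_t=I(U_t\wedge\tilde Y|\tilde X,U^{t-1}).$$
By the chain rule,
$$a_t-b_t=I(U_t\wedge\tilde X|U^{t-1})-I(U_t\wedge\tilde Y|U^{t-1})=H(U_t|\tilde Y,U^{t-1})-H(U_t|\tilde X,U^{t-1}).\tag{1}$$
Define
$$\mathrm{rate}(U)=\sum_t|a_t-b_t|,\qquad \mathrm{dev}(U)=\sum_t\min\{a_t,b_t\},$$
$$\mathrm{ic}(U)=I(U\wedge\tilde X|\tilde Y)+I(U\wedge\tilde Y|\tilde X)=\mathrm{rate}(U)+2\,\mathrm{dev}(U).$$
In the language of [6], the first quantity adds up Wyner–Ziv rates in difference form, and the second adds up soft Markov constraints. The third is the internal information cost.

A *single-letter protocol* is a test process with source distribution $P$ and $\mathrm{dev}(U)=0$. Thus each $U_t$ is generated by one party from its own input and $U^{t-1}$. We use the following simulation theorem.

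**Proposition 1** (Braverman and Rao [24]). *If a single-letter protocol has $\mathrm{ic}(U)<R$, there are protocols of rate $R$ after which Alice and Bob hold sequences $\mathbf u_A$ and $\mathbf u_B$ such that $(X^n,Y^n,\mathbf u_A,\mathbf u_B)$ is within variational distance $o(1)$ of $n$ independent copies of $(X,Y,U,U)$.*

### A. Modulo-two sums

Let $f:\mathcal X\times\mathcal Y\to\{0,1\}$. After the protocol, Alice and Bob output signs $\zeta$ and $\zeta'$. The optimal advantage is
$$\mathrm{Adv}_n(R)=\max\ \mathbb E\big[\zeta\zeta'(-1)^{\sum_jf(X_j,Y_j)}\big],$$
where the maximum is over protocols of rate $R$. Requiring Bob alone to output the parity costs one more bit.

Let $K(x,y)=P(x,y)(-1)^{f(x,y)}$. For $s\in\mathbb R^{\mathcal X}$ and $s'\in\mathbb R^{\mathcal Y}$, let $K_{s,s'}(x,y)=2^{s(x)}K(x,y)2^{s'(y)}$. For distributions $p$ on $\mathcal X$ and $q$ on $\mathcal Y$, define
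$$\Lambda(p,q)=\inf_{s,s'}\big[\log\|K_{s,s'}\|-\langle p,s\rangle-\langle q,s'\rangle\big].$$
This is a concave function with values in $[-\infty,\log\|K\|]$. Let
$$F^\star(R)=-\sup\Big\{\tfrac12\big[H(\tilde X)+H(\tilde Y)+\min\{\mathrm{rate}(U),R\}\big]+\mathbb E\,\Lambda(P_{\tilde X|U},P_{\tilde Y|U})\Big\},\tag{2}$$
where the supremum is over all test processes. Clearly $F^\star$ is $\frac12$-Lipschitz.

Finally, let $R_\oplus$ be the infimum of $\mathrm{ic}(U)$ over single-letter protocols for which $f(X,Y)=g(X,U)\oplus g'(Y,U)$ almost surely, for some binary functions $g,g'$.

**Theorem 1.** *For every $R\ge0$ and every $n$, we have $\mathrm{Adv}_n(R)\le2^{-nF^\star(R)}$, and*
$$\lim_{n\to\infty}\frac1n\log\frac1{\mathrm{Adv}_n(R)}=F^\star(R).$$
*Moreover, $F^\star(R)>0$ if and only if $R<R_\oplus$, and $\mathrm{Adv}_n(R)\to1$ if $R>R_\oplus$.*

**Example 1** (AND function). Let $f(x,y)=xy$, and let $X,Y$ be uniform bits that differ with probability $d$. Put $N=d^2+(1-d)^2$. Then $K$ is $\sqrt N/2$ times an orthogonal matrix, so $\Lambda\le\log\|K\|$ gives
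$$F^\star(R)\ge\tfrac12\big(\log\tfrac1N-R\big).$$
Equality holds for $R\le h(d^2/N)$. To see this, let $U=\tilde X$ be uniform, and let $\tilde Y$ differ from $\tilde X$ with probability $d^2/N$. Then $\mathrm{rate}(U)=h(d^2/N)$. Bounding $\|K_{s,s'}\|$ below by the norm of one row and using Jensen's inequality gives $\Lambda(P_{\tilde X|U},P_{\tilde Y|U})=\log\|K\|$.

### B. Real sums

Now let $f$ be real-valued, with mean $0$ and variance $\sigma^2>0$ under $P$. Put
$$S_n=n^{-1/2}\sum_jf(X_j,Y_j).$$
After the protocol, Bob outputs a decision $Z$ in a finite set $\mathcal Z$ and incurs the loss $\ell(S_n,Z)$. We assume that each $\ell(\cdot,z)$ is bounded and has finitely many discontinuities. Let $L_n(R)$ be the least expected loss over protocols of rate $R$. Define
$$\Delta(R)=\inf\ \mathbb E\big[(f(X,Y)-g(X,U)-g'(Y,U))^2\big],\tag{3}$$
where the infimum is over single-letter protocols with $\mathrm{ic}(U)\le R$ and over real functions $g,g'$. By time-sharing, $\Delta$ is convex, hence continuous for $R>0$.

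**Theorem 2.** *Let $R>0$, and let $T\sim\mathcal N(0,\sigma^2-\Delta(R))$ and $G\sim\mathcal N(0,\Delta(R))$ be independent. Then*
$$\lim_{n\to\infty}L_n(R)=\mathbb E\Big[\min_z\mathbb E[\ell(T+G,z)\mid T]\Big].$$
*In particular, the least error probability in deciding the sign of $S_n$ tends to $\frac1\pi\arcsin\big(\sqrt{\Delta(R)}/\sigma\big)$.*

**Remark 1.** Like information complexity itself, (2) and (3) involve an optimization over the number of rounds, which we do not bound. The theorems concern a fixed $f$ and $n\to\infty$. They complement results such as [11], [12], which lose factors but are uniform in the alphabets.

In the Gap-Hamming problem, the inputs are $x^n,y^n\in\{\pm1\}^n$ with $|\sum_jx_jy_j|\ge\gamma\sqrt n$, and Bob must output the sign of this sum. Let $C_n(\gamma,\varepsilon)$ be the least number of bits of a randomized protocol whose error probability is at most $\varepsilon$ on every such input.

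**Corollary 1** (Gap-Hamming). *For $\gamma>0$ and $0<\varepsilon<1/2$,*
$$\lim_{n\to\infty}\frac{C_n(\gamma,\varepsilon)}n=1-h\Big(\frac{1-\rho_*}2\Big),\qquad \rho_*=\frac{\mathrm Q^{-1}(\varepsilon)}{\sqrt{\mathrm Q^{-1}(\varepsilon)^2+\gamma^2}}.$$
*The limit is attained with a single message.*

*Proof.* Let $X,Y$ be independent uniform signs and let $f(x,y)=xy$. We first evaluate $\Delta$. For $0\le v\le1$, put
$$\iota(v)=1-h\Big(\frac{1-\sqrt v}2\Big)=(\log e)\sum_{k\ge1}\frac{v^k}{2k(2k-1)}.$$
This function is increasing and convex. Also
$$(1-v)\iota'(v)=\frac{\log e}2\Big[1-\sum_{k\ge1}\Big(\frac1{2k-1}-\frac1{2k+1}\Big)v^k\Big]$$
is decreasing. So $\iota$ is concave, and therefore subadditive, as a function of $-\ln(1-v)$. That is,
$$\iota(v)+\iota(v')\ge\iota\big(1-(1-v)(1-v')\big).$$

In a single-letter protocol, $X$ and $Y$ remain independent given $U$. Let $\bar x=\mathbb E[X|U]$ and $\bar y=\mathbb E[Y|U]$. The least-squares residual in (3) is $\xi=(X-\bar x)(Y-\bar y)$, and
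$$\mathrm{ic}(U)=\mathbb E[\iota(\bar x^2)+\iota(\bar y^2)]\ge\mathbb E\,\iota\big(1-(1-\bar x^2)(1-\bar y^2)\big)\ge\iota(1-\mathbb E\xi^2).$$
Equality holds when $U$ is the output of a binary symmetric channel with input $X$. Hence $\Delta(\iota(\rho^2))=1-\rho^2$.

For the lower bound, suppose that protocols of rate $\iota(\rho^2)$, with $0<\rho<1$, have worst-case error at most $\varepsilon$ for infinitely many $n$. Run them on uniform inputs, and apply Theorem 2 with
$$\ell(s,z)=\mathbf 1[z\ne\operatorname{sgn}s]\,\mathbf 1[\gamma\le|s|\le\gamma+\eta].$$
The optimal Gaussian decision is $\operatorname{sgn}T$. Given $T+G=s$, it errs with probability $\mathrm Q(\rho|s|/\sqrt{1-\rho^2})$. Therefore $\mathrm Q(\rho(\gamma+\eta)/\sqrt{1-\rho^2})\le\varepsilon$. Letting $\eta\to0$ gives $\rho\ge\rho_*$.

For the upper bound we use standard quantization (cf. [27]). Fix $\rho\in(\rho_*,1)$ and $k=\lfloor n(1-\rho)/2\rfloor$. The parties share $\lceil n2^n/\binom nk\rceil$ independent uniform vectors. Alice sends the index of the first one, $u^n$, at Hamming distance $k$ from $x^n$. This takes $n\iota(\rho^2)+o(n)$ bits and fails with probability at most $e^{-n}$. Bob outputs the sign of $\sum_ju_jy_j$.

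Given success, $u^n$ is uniform on the sphere around $x^n$. So $\sum_ju_jy_j$ has mean $(1-2k/n)\sum_jx_jy_j$ and variance $O(n)$. Consider a sequence of inputs with $n^{-1/2}|\sum_jx_jy_j|\to s\in[\gamma,\infty]$. For finite $s$, the hypergeometric central limit theorem shows that the error tends to $\mathrm Q(\rho s/\sqrt{1-\rho^2})<\varepsilon$. For $s=\infty$, it tends to zero by Chebyshev's inequality. Thus the worst-case error is eventually below $\varepsilon$. ∎

The illustration in Section I is the case $\gamma=2$, $\varepsilon=1/3$.

## III. Proof of Converse

### A. Single-letterization

Fix a deterministic protocol of rate $R$, and let its inputs $(\tilde X^n,\tilde Y^n)$ have an arbitrary distribution. Cut the transcript $M$ into pieces $M_1,\ldots,M_r$, possibly empty, sent alternately by Alice and Bob. Let $W_j=(\tilde X^{j-1},\tilde Y_j^+)$, and let $J$ be an independent uniform index.

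The *induced process* is $(\tilde X_J,\tilde Y_J,U_0,\ldots,U_r)$, with $U_0=(J,W_J)$ and $U_t=M_t$ for $t\ge1$. Put $\gamma_X=nH(\tilde X_J)-H(\tilde X^n)\ge0$, and define $\gamma_Y$ likewise.

**Lemma 1.** *The induced process satisfies $n\,\mathrm{rate}(U)\le nR+|\gamma_X-\gamma_Y|$ and*
$$n\big[H(\tilde X_J)+H(\tilde Y_J)+\min\{\mathrm{rate}(U),R\}\big]\ge H(\tilde X^n,M)+H(\tilde Y^n,M).\tag{4}$$

*Proof.* Let $\varphi_t=H(\tilde X^n|M^t)-H(\tilde Y^n|M^t)$. Then
$$\varphi_{t-1}-\varphi_t=H(M_t|\tilde Y^n,M^{t-1})-H(M_t|\tilde X^n,M^{t-1}),$$
and one of the two terms on the right is zero. Hence
$$\Gamma:=\sum_{t\ge1}|\varphi_{t-1}-\varphi_t|=H(M|\tilde X^n)+H(M|\tilde Y^n),\qquad \Gamma\le\sum_tH(M_t|M^{t-1})\le nR.$$
The sum identity [26, p. 314] states that
$$\varphi_t=n\big[H(\tilde X_J|U_0,\ldots,U_t)-H(\tilde Y_J|U_0,\ldots,U_t)\big].$$
By (1), it follows that $n\,\mathrm{rate}(U)=\Gamma+|\gamma_X-\gamma_Y|$, where the last term comes from $U_0$. This gives the first claim. It also gives $n\min\{\mathrm{rate}(U),R\}\ge\Gamma$, which together with $\gamma_X,\gamma_Y\ge0$ proves (4). ∎

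The next lemma is a form of the change-of-measure argument of [5], [6]; see also [28].

**Lemma 2.** *Let $P^n(\mathcal C)\ge2^{-n\delta}$ with $\delta\le1/4$, and let $(\tilde X^n,\tilde Y^n)\sim P^n(\cdot|\mathcal C)$. Then the induced process is within variational distance $\sqrt\delta$ of a single-letter protocol whose information cost is at most $R+\omega(\delta)$. Here $\omega$ depends only on $|\mathcal X|,|\mathcal Y|$, and $\omega(\delta)\to0$ as $\delta\to0$.*

*Proof.* Since $2\,\mathrm{dev}=\mathrm{ic}-\mathrm{rate}$, we have
$$\begin{aligned}D(P_{\tilde X_J\tilde Y_J}\|P)+\mathrm{dev}(U)=&-\mathbb E\log P(\tilde X_J,\tilde Y_J)-\tfrac12\big[H(\tilde X_J)+H(\tilde Y_J)+\mathrm{rate}(U)\big]\\&-\tfrac12\big[H(\tilde X_J|\tilde Y_J,U)+H(\tilde Y_J|\tilde X_J,U)\big].\end{aligned}$$
By the chain rule,
$$nH(\tilde X_J|\tilde Y_J,U)\ge H(\tilde X^n|\tilde Y^n,M),\qquad nH(\tilde Y_J|\tilde X_J,U)\ge H(\tilde Y^n|\tilde X^n,M).$$
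With (4), these give
$$D(P_{\tilde X_J\tilde Y_J}\|P)+\mathrm{dev}(U)\le\tfrac1nD(P_{\tilde X^n\tilde Y^n}\|P^n)\le\delta.\tag{5}$$
Also $\gamma_X\le D(P_{\tilde X^n}\|P_X^n)\le n\delta$, and likewise $\gamma_Y\le n\delta$. So $\mathrm{rate}(U)\le R+\delta$ and $\mathrm{ic}(U)\le R+3\delta$.

Define a single-letter protocol on the source $P$ as follows. If $b_t\le a_t$, Alice generates $U_t$ from its conditional law given $\tilde X_J$ and the earlier messages. Otherwise Bob does so, using $\tilde Y_J$. The divergence of the induced process from this protocol is the left side of (5). Pinsker's inequality gives the distance bound.

Finally, suppose that two pairs $(A,B)$ and $(A',B')$ can be coupled to agree with probability at least $1-\tau\ge1/2$. Conditioning on the indicator of agreement shows that $|H(A|B)-H(A'|B')|\le h(\tau)+\tau\log|\mathcal A|$, whatever the alphabet of $B$. Apply this with $\tau=\sqrt\delta$ to the four conditional entropies that make up $\mathrm{ic}$. ∎

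### B. Modulo-two sums

We first relate $\Lambda$ to type classes. Let $\mathcal Q_k$ be the set of pairs $(p,q)$ of types of length $k$ for which the restriction of $K^{\otimes k}$ to $\mathcal T_p\times\mathcal T_q$ is nonzero. Let $2^{k\Lambda_k(p,q)}$ be the norm of that restriction, and put $\epsilon_k=(|\mathcal X|+|\mathcal Y|)\log(k+1)/k$.

The norm of $K_{s,s'}^{\otimes k}$ lies between the largest norm of its blocks and the sum of their norms. Hence
$$0\le\log\|K_{s,s'}\|-\max_{(p,q)\in\mathcal Q_k}\big[\Lambda_k(p,q)+\langle p,s\rangle+\langle q,s'\rangle\big]\le\epsilon_k.\tag{6}$$
In particular, $\Lambda_k\le\Lambda$ on $\mathcal Q_k$.

The following lemma constructs the changed measure on one rectangle.

**Lemma 3.** *Let $\zeta$ and $\zeta'$ be sign functions on $\mathcal A\subseteq\mathcal X^n$ and $\mathcal B\subseteq\mathcal Y^n$, and suppose that*
$$v=\Big|\sum_{\mathcal A\times\mathcal B}\zeta(x^n)K^{\otimes n}(x^n,y^n)\zeta'(y^n)\Big|>0.$$
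*For every $k$, there is a distribution of $(\tilde X^n,\tilde Y^n)$ on $\mathcal A\times\mathcal B$ such that*
$$\log v\le\tfrac12H(\tilde X^n)+\tfrac12H(\tilde Y^n)+\sum_j\mathbb E\,\Lambda(P_{\tilde X_j|W_j},P_{\tilde Y_j|W_j})+n\epsilon_k.$$

*Proof.* Let $\Omega_j$ be the set of strings $(x^j,y_j^+)$, for $0\le j\le n$. With $w=(x^{j-1},y_j^+)$, write the elements of $\Omega_j$ as $(w,x_j)$ and those of $\Omega_{j-1}$ as $(w,y_j)$. Let $K_j:\mathbb R^{\Omega_{j-1}}\to\mathbb R^{\Omega_j}$ act as $K$ on the $j$th coordinate. Then $K^{\otimes n}=K_n\cdots K_1$.

For arbitrary $\lambda_j\in\mathbb R^{\Omega_j}$, let $D_j=\operatorname{diag}(2^{\lambda_j})$. Inserting these matrices and their inverses gives
$$v\le\|D_n^{-1}\mathbf 1_{\mathcal A}\|\,\|D_0\mathbf 1_{\mathcal B}\|\prod_{j=1}^n\|D_jK_jD_{j-1}^{-1}\|.\tag{7}$$
By the Gibbs variational formula, the logarithms of the first two factors are
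$$\max_\mu\big[\tfrac12H(\mu)-\langle\mu,\lambda_n\rangle\big]\quad\text{and}\quad\max_{\mu'}\big[\tfrac12H(\mu')+\langle\mu',\lambda_0\rangle\big],$$
where $\mu$ and $\mu'$ range over distributions on $\mathcal A$ and $\mathcal B$.

The matrix $D_jK_jD_{j-1}^{-1}$ is block diagonal. Its block at $w$ is $K_{s,s'}$ with $s=\lambda_j(w,\cdot)$ and $s'=-\lambda_{j-1}(w,\cdot)$. For a distribution $\kappa_j$ on triples $(w,p,q)$ with $(p,q)\in\mathcal Q_k$, let $\kappa_j^X$ be the law of $(w,x)$ when $x\sim p$. Let $\kappa_j^Y$ be the law of $(w,y)$ when $y\sim q$. By (6),
$$\log\|D_jK_jD_{j-1}^{-1}\|\le\epsilon_k+\max_{\kappa_j}\big[\mathbb E_{\kappa_j}\Lambda_k+\langle\kappa_j^X,\lambda_j\rangle-\langle\kappa_j^Y,\lambda_{j-1}\rangle\big].$$

Put $\kappa_0^X=\mu'$ and $\kappa_{n+1}^Y=\mu$. Then (7) shows that, for every $\lambda$,
$$\log v-n\epsilon_k\le\max_{\mu,\mu',\kappa}\Big[\tfrac12H(\mu)+\tfrac12H(\mu')+\sum_{j=1}^n\mathbb E_{\kappa_j}\Lambda_k+\sum_{j=0}^n\langle\kappa_j^X-\kappa_{j+1}^Y,\lambda_j\rangle\Big].$$
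The bracket is affine in $\lambda$. It is continuous and concave in $(\mu,\mu',\kappa)$, which ranges over a compact convex set. By the minimax theorem [29], a single $(\mu,\mu',\kappa)$ satisfies the inequality for all $\lambda$. This forces $\kappa_j^X=\kappa_{j+1}^Y$ for $0\le j\le n$.

Now draw $\tilde Y^n\sim\mu'$. For $j=1,\ldots,n$, draw $\tilde X_j$ from $\kappa_j^X(\cdot|W_j)$. The laws $\kappa_j^X$ and $\kappa_j^Y$ have the same $w$-marginal, so by induction $(W_j,\tilde Y_j)\sim\kappa_j^Y$ and $(W_j,\tilde X_j)\sim\kappa_j^X$. In particular, $\tilde X^n\sim\mu$.

The pair $(P_{\tilde X_j|W_j=w},P_{\tilde Y_j|W_j=w})$ is the conditional mean of $(p,q)$ given $w$ under $\kappa_j$. Since $\Lambda_k\le\Lambda$ and $\Lambda$ is concave, the lemma follows. ∎

*The bound on the advantage.* Take an optimal deterministic protocol. Let $v_m$ be the absolute value of the contribution of $\mathcal A_m\times\mathcal B_m$ to its advantage, and let $v=\sum_mv_m\ge\mathrm{Adv}_n(R)$.

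Draw $M=m$ with probability $v_m/v$. Then draw $(\tilde X^n,\tilde Y^n)$ from the distribution that Lemma 3 gives on $\mathcal A_m\times\mathcal B_m$. The transcript on these inputs is $M$, so Lemma 1 applies. Using the induced process in (2), we obtain from (4) and Lemma 3
$$\begin{aligned}-nF^\star(R)&\ge H(M)+\tfrac12H(\tilde X^n|M)+\tfrac12H(\tilde Y^n|M)+n\,\mathbb E\,\Lambda(P_{\tilde X_J|U},P_{\tilde Y_J|U})\\&\ge H(M)+\mathbb E\log v_M-n\epsilon_k\\&=\log v-n\epsilon_k.\end{aligned}$$
Letting $k\to\infty$ proves $\mathrm{Adv}_n(R)\le2^{-nF^\star(R)}$.

*Exponential decay below $R_\oplus$.* For each transcript $m$, let $\psi_0=\zeta'_m\mathbf 1_{\mathcal B_m}$, where $\zeta'_m$ is Bob's output function. Let $\psi_j=K_j\psi_{j-1}$, and let $e_j$ be the sign of $\psi_j$, with $\operatorname{sgn}0=1$. Discarding the negative terms in $e_j\psi_j$ gives
$$|\psi_j(w,x)|\le\sum_yP(x,y)\,\mathbf 1\big[e_j(w,x)e_{j-1}(w,y)=(-1)^{f(x,y)}\big]\,|\psi_{j-1}(w,y)|.$$
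Also $v_m\le\sum_{x^n\in\mathcal A_m}|\psi_n(x^n)|$. Iterating and summing over $m$, we get $\mathrm{Adv}_n(R)\le P^n(\mathcal C)$. Here $\mathcal C$ is the set of inputs on which all $n$ sign identities hold, for the transcript of that input.

Suppose that $\mathrm{Adv}_n(R)\ge2^{-n\delta}$, and condition on $\mathcal C$. In the induced process, $(-1)^{f(\tilde X_J,\tilde Y_J)}$ is the product of a function of $(\tilde X_J,U)$ and a function of $(\tilde Y_J,U)$. Lemma 2 then gives a single-letter protocol of cost at most $R+\omega(\delta)$ in which $f=g\oplus g'$ fails with probability at most $\sqrt\delta$.

If $\delta$ can be arbitrarily small, Lemma 6 in Appendix B gives $R_\oplus\le R$. So for $R<R_\oplus$ there is $\delta>0$ such that
$$\mathrm{Adv}_n(R)<2^{-n\delta}\quad\text{for all }n.\tag{8}$$

### C. Real sums

Take an optimal deterministic protocol for each $n$, and append Bob's decision $Z_n$ to the transcript $M$. The rate is now $R+o(1)$. We work under the true distribution $P^n$, with $W_j=(X^{j-1},Y_j^+)$.

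Put $\mathcal F_j=(X^j,Y_j^+,M)$ and $\mathcal E_j=(X_j,Y_j,W_j,M)$. Thus $\mathcal F_j$ carries the same information as $(X_j,W_j,M)$, and $\mathcal F_{j-1}$ the same as $(Y_j,W_j,M)$. Since $\{M=m\}$ is a rectangle and $P^n$ is a product,
$$Y^j\text{ and }X_j^+\text{ are independent given }\mathcal F_j.\tag{9}$$

Apply Lemma 5 of Appendix A to the conditional law of $(X_j,Y_j)$ given $(W_j,M)$. We obtain
$$f(X_j,Y_j)=g_j+g_j'+\xi_j,\qquad \mathbb E[\xi_j|\mathcal F_j]=\mathbb E[\xi_j|\mathcal F_{j-1}]=0.$$
Here $g_j$ is a function of $\mathcal F_j$, and $g_j'$ is a function of $\mathcal F_{j-1}$. All three terms are bounded by a constant that depends only on $f$. Define
$$T_n=\frac1{\sqrt n}\sum_j(g_j+g_j'),\qquad G_n=\frac1{\sqrt n}\sum_j\xi_j,\qquad V_n=\frac1n\sum_j\xi_j^2.$$
Then $S_n=T_n+G_n$.

By (9), both $\mathbb E[\xi_j|X^n,Y_j^+,M]$ and $\mathbb E[\xi_j|X^{j-1},Y^n,M]$ vanish. The first identity shows that the $\xi_j$ are pairwise orthogonal, and so are the $\xi_jg_j$. The second shows the same for the $\xi_jg_j'$. Hence
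$$\mathbb EG_n^2=O(1),\qquad \mathbb E\Big(\frac1n\sum_j\xi_j(g_j+g_j')\Big)^2=O(1/n).\tag{10}$$

The key step is the following approximate Stein identity.

**Lemma 4.** *Let $\theta_j$ be a real function of $\mathcal E_j$ with $|\theta_j|\le c/\sqrt n$, and let $\Theta=\sum_j\theta_j$. For every function $\phi$ of $M$ with $|\phi|\le1$,*
$$\mathbb E[\phi\,e^{i\Theta}G_n]=i\,\mathbb E\Big[\phi\,e^{i\Theta}\frac1{\sqrt n}\sum_j\xi_j\theta_j\Big]+O(n^{-1/2}),$$
*where the implied constant depends only on $c$ and $f$.*

*Proof.* We have $e^{i\Theta}(1-i\theta_j)=e^{i(\Theta-\theta_j)}+O(1/n)$. Multiplying by $\phi\xi_j/\sqrt n$ and summing, we see that it suffices to prove
$$\sum_j\big|\mathbb E[\phi\,\xi_je^{i(\Theta-\theta_j)}]\big|=O(1).\tag{11}$$
Let
$$\alpha_j=\mathbb E\big[e^{i\sum_{k\le j}\theta_k}\,\big|\,\mathcal F_j\big],\qquad \beta_j=\mathbb E\big[e^{i\sum_{k>j}\theta_k}\,\big|\,\mathcal F_j\big].$$
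The sum $\sum_{k<j}\theta_k$ is a function of $\mathcal F_{j-1}$ and $Y^{j-1}$. The sum $\sum_{k>j}\theta_k$ is a function of $\mathcal F_j$ and $X_j^+$. By (9) at $j-1$ and at $j$, their exponentials are independent given $\mathcal E_j$, with conditional means $\alpha_{j-1}$ and $\beta_j$. Therefore
$$\mathbb E[e^{i(\Theta-\theta_j)}|\mathcal E_j]=\alpha_{j-1}\beta_j,\qquad \alpha_j=\mathbb E[\alpha_{j-1}e^{i\theta_j}|\mathcal F_j],\qquad \beta_{j-1}=\mathbb E[\beta_je^{i\theta_j}|\mathcal F_{j-1}].$$
The second identity gives
$$\mathbb E|\alpha_{j-1}e^{i\theta_j}-\alpha_j|^2=\mathbb E|\alpha_{j-1}|^2-\mathbb E|\alpha_j|^2,$$
and these terms sum to at most $1$. Hence $\sum_j\mathbb E|\alpha_j-\alpha_{j-1}|^2\le2+2c^2$. The third identity gives the same bound for the $\beta_j$.

Given $(W_j,M)$, the variables $\alpha_j,\beta_j$ are functions of $X_j$, and $\alpha_{j-1},\beta_{j-1}$ are functions of $Y_j$. By Lemma 5(b),
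$$\big|\mathbb E[\phi\,\xi_j\alpha_{j-1}\beta_j]\big|\le C\big(\mathbb E|\alpha_j-\alpha_{j-1}|^2+\mathbb E|\beta_j-\beta_{j-1}|^2\big).$$
Summing over $j$ proves (11). ∎

*The limit law.* By (10) and $\mathbb ES_n^2=\sigma^2$, the variables $(G_n,T_n,V_n,Z_n)$ are tight. Pass to a subsequence along which $L_n(R)$ tends to its lower limit and these variables converge in law to $(G',T',V,Z)$.

Fix real numbers $u,u',u''$. Apply Lemma 4 with $\phi=\mathbf 1[Z_n=z]$ and
$$\theta_j=\frac{u\xi_j+u'(g_j+g_j')}{\sqrt n}+\frac{u''\xi_j^2}n.$$
By (10), $n^{-1/2}\sum_j\xi_j\theta_j-uV_n\to0$ in $L^2$, and $G_n$ is uniformly integrable. Thus
$$\mathbb E\big[\mathbf 1[Z=z]\,e^{i(u'T'+u''V)}(G'-iuV)e^{iuG'}\big]=0.$$
As $z,u',u''$ are arbitrary, $\mathbb E[(G'-iuV)e^{iuG'}\mid T',V,Z]=0$ almost surely. This holds simultaneously for all rational $u$, and then for all $u$ by continuity. So the conditional characteristic function $\chi$ of $G'$ satisfies $\chi'(u)=-uV\chi(u)$. We conclude that
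$$G'\sim\mathcal N(0,V)\quad\text{given }(T',V,Z).\tag{12}$$

*The variance is at least $\Delta(R)$.* Let $\Delta'<\Delta(R)$, and suppose that $\Pr(V_n\le\Delta')$ is bounded away from zero along a subsequence. Apply Lemma 2 to this event, with $\delta=O(1/n)$.

In the induced process, $g_J$ is a bounded function of $(\tilde X_J,U)$, and $g_J'$ is a bounded function of $(\tilde Y_J,U)$. The mean square of $f-g_J-g_J'$ is $\mathbb E[V_n|V_n\le\Delta']\le\Delta'$. Hence $\Delta(R+o(1))\le\Delta'+o(1)$, which contradicts continuity. Therefore $V\ge\Delta(R)$ almost surely.

*Conclusion.* By (12), we may realize $G'$ as $\sqrt{V-\Delta(R)}\,N+G$. Here $N\sim\mathcal N(0,1)$ and $G\sim\mathcal N(0,\Delta(R))$ are independent of each other and of $(T',V,Z)$. Put $T=T'+\sqrt{V-\Delta(R)}\,N$.

Then $G$ is independent of $(T,Z)$, and $T+G\sim\mathcal N(0,\sigma^2)$ by the central limit theorem for $S_n$. Dividing characteristic functions gives $T\sim\mathcal N(0,\sigma^2-\Delta(R))$. Since $T+G$ has a density, the discontinuities of $\ell$ do not matter, and
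$$\liminf_nL_n(R)=\mathbb E\,\ell(T+G,Z)\ge\mathbb E\Big[\min_z\mathbb E[\ell(T+G,z)\mid T]\Big].$$
This proves the converse part of Theorem 2. ∎

## IV. Proof of Achievability

### A. Modulo-two sums

Fix a test process for which $\bar\Lambda=\mathbb E\,\Lambda(P_{\tilde X|U},P_{\tilde Y|U})$ is finite.

We may assume that $\mathrm{rate}(U)\le R$. Otherwise, add as a first step an independent coin, which keeps the messages with probability $R/\mathrm{rate}(U)$ and erases all of them in the other case. The rate becomes $R$, and $\bar\Lambda$ does not decrease, by concavity. Fix also an integer $k$ and $\varepsilon>0$.

*Choice of types.* By (6) and linear programming duality, for each $u$ in the support of $U$ there is a distribution $\kappa_u$ on $\mathcal Q_k$ with mean $(P_{\tilde X|U=u},P_{\tilde Y|U=u})$ and
$$\mathbb E_{\kappa_u}\Lambda_k\ge\Lambda(P_{\tilde X|U=u},P_{\tilde Y|U=u})-\epsilon_k.$$
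For each $(u,p,q)$, take $\lfloor nP_U(u)\kappa_u(p,q)/k\rfloor$ blocks of length $k$. On these blocks the auxiliary symbol is $u$, and the two inputs have types $p$ and $q$. Fill the remaining $O(1)$ positions with one fixed triple $(u_0,x_0,y_0)$ such that $K(x_0,y_0)\ne0$. This defines types $P_{\bar X\bar U}$ and $P_{\bar Y\bar U}$ with a common marginal, which converge to $P_{\tilde XU}$ and $P_{\tilde YU}$.

For $\mathbf u\in\mathcal T_{\bar U}$, let $K_{\mathbf u}$ be the restriction of $K^{\otimes n}$ to $\mathcal A\times\mathcal B$, where $\mathcal A=\mathcal T_{\bar X|\bar U}(\mathbf u)$ and $\mathcal B=\mathcal T_{\bar Y|\bar U}(\mathbf u)$. It contains the tensor product of the block matrices as a submatrix. Hence
$$\log\|K_{\mathbf u}\|\ge n(\bar\Lambda-\epsilon_k)-O(1).\tag{13}$$

*Choice of signs.* The group $\Pi$ of coordinate permutations fixing $\mathbf u$ preserves $K_{\mathbf u}$, and it acts transitively on $\mathcal A$ and on $\mathcal B$. Let $\psi,\psi'$ be top unit singular vectors of $K_{\mathbf u}$. Then
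$$\mathbf v_{x^n}=\sqrt{|\mathcal A|/|\Pi|}\,\big(\psi(\pi x^n)\big)_{\pi\in\Pi},\qquad \mathbf v'_{y^n}=\sqrt{|\mathcal B|/|\Pi|}\,\big(\psi'(\pi y^n)\big)_{\pi\in\Pi}$$
are unit vectors, and
$$\sum_{\mathcal A\times\mathcal B}K_{\mathbf u}(x^n,y^n)\langle\mathbf v_{x^n},\mathbf v'_{y^n}\rangle=\sqrt{|\mathcal A||\mathcal B|}\,\|K_{\mathbf u}\|.$$
Grothendieck's inequality [30] states that, in such a sum with a real matrix, unit vectors can be replaced by signs at the loss of a factor less than $2$. So there are sign functions $\zeta_{\mathbf u},\zeta'_{\mathbf u}$ with
$$\sum_{\mathcal A\times\mathcal B}\zeta_{\mathbf u}(x^n)K_{\mathbf u}(x^n,y^n)\zeta'_{\mathbf u}(y^n)\ge\tfrac12\sqrt{|\mathcal A||\mathcal B|}\,\|K_{\mathbf u}\|.\tag{14}$$

*Sampling.* The parties try to agree on $\mathbf u=(\mathbf u_1,\ldots,\mathbf u_r)$, one component per round. Let
$$H_t^A=H(U_t|\tilde X,U^{t-1}),\qquad H_t^B=H(U_t|\tilde Y,U^{t-1}).$$
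In round $t$, Alice's candidates are the sequences $\mathbf u_t$ that, together with $x^n$ and her earlier choices, have type $P_{\bar X\bar U^t}$. For large $n$ there are at most $2^{n(H_t^A+\varepsilon/2)}$ of them. Bob's candidates are defined symmetrically. The round proceeds as follows.

1. Fresh shared randomness marks each sequence independently with probability $\pi_t=2^{-n(\min\{H_t^A,H_t^B\}+\varepsilon)}$. It also gives each sequence an independent uniform label of $\lfloor n|H_t^A-H_t^B|\rfloor$ bits.
2. The party with the smaller entropy lists its marked candidates, chooses one, and sends its label.
3. The other party lists its marked candidates that carry this label, and chooses one.

If a list has at most $n$ entries, each entry is chosen with probability exactly $1/n$, and the party fails with the remaining probability. If the list is longer, the party fails. A party that has failed sends arbitrary bits. By (1), the total communication is at most $n\,\mathrm{rate}(U)\le nR$.

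Condition on a common candidate being marked, and on its label. For large $n$, the number of other entries in either list is binomial with mean at most $1$. It reaches $n$ with probability at most $1/n!$. Hence, for inputs in $\mathcal A\times\mathcal B$,
$$\Pr(\text{both parties choose }\mathbf u)=(1-\eta)\,n^{-2r}\prod_t\pi_t,\qquad 0\le\eta\le2r/n!,\tag{15}$$
where $\eta$ may depend on the inputs and on $\mathbf u$. For all other inputs, this probability is zero.

*Outputs.* The parties also share independent uniform signs $e(\mathbf u)$. If Alice chose $\mathbf u$, she outputs $e(\mathbf u)\zeta_{\mathbf u}(x^n)$. If Bob chose $\mathbf u'$, he outputs $e(\mathbf u')\zeta'_{\mathbf u'}(y^n)$. A party that has failed outputs an independent uniform sign.

Failures and disagreements contribute exactly zero to the advantage. The absolute values of the entries of $K^{\otimes n}$ sum to $1$, so (14) and (15) give
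$$\mathrm{Adv}_n(R)\ge n^{-2r}\Big(\prod_t\pi_t\Big)|\mathcal T_{\bar U}|\Big(\tfrac12\sqrt{|\mathcal A||\mathcal B|}\,\|K_{\mathbf u}\|-\frac{2r}{n!}\Big).$$
By (13), the term $2r/n!$ is negligible. By (1),
$$\sum_t\min\{H_t^A,H_t^B\}=\tfrac12\big[H(U|\tilde X)+H(U|\tilde Y)-\mathrm{rate}(U)\big].$$
The sizes of $\mathcal T_{\bar U}$, $\mathcal A$ and $\mathcal B$ have exponents $H(U)$, $H(\tilde X|U)$ and $H(\tilde Y|U)$. Consequently,
$$\liminf_n\frac1n\log\mathrm{Adv}_n(R)\ge\tfrac12\big[H(\tilde X)+H(\tilde Y)+\mathrm{rate}(U)\big]+\bar\Lambda-\epsilon_k-r\varepsilon.$$
Let $k\to\infty$ and $\varepsilon\to0$, and take the supremum over test processes. This proves that the exponent equals $F^\star(R)$.

*The threshold.* By (8), $F^\star(R)>0$ for $R<R_\oplus$. For $R>R_\oplus$, use Proposition 1 to simulate a protocol with $f=g\oplus g'$. Alice outputs the parity of the values $g(X_j,\cdot)$, and Bob that of the values $g'(Y_j,\cdot)$. Then $\mathrm{Adv}_n(R)\to1$, so $F^\star(R)=0$. By continuity, $F^\star(R_\oplus)=0$ as well. This completes the proof of Theorem 1. ∎

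### B. Real sums

By continuity of $\Delta$, there are single-letter protocols with $\mathrm{ic}(U)<R$ whose least-squares residual $\xi=f-g-g'$ has second moment $\Delta'$ arbitrarily close to $\Delta(R)$. The residual is orthogonal to the constants and to $g+g'$.

Simulate such a protocol by Proposition 1, at a rate slightly below $R$. Alice then sends the sum of her $n$ values of $g$, rounded to an integer, which takes $O(\log n)$ bits. Bob now knows, up to $o(1)$, the normalized sum $T_n$ of the values of $g+g'$. By the bivariate central limit theorem, $(T_n,S_n-T_n)$ converges to a pair of independent centered Gaussians with variances $\sigma^2-\Delta'$ and $\Delta'$.

Bob applies to his estimate of $T_n$ a step function that is nearly optimal for the Gaussian problem in Theorem 2. If $\Delta(R)=\sigma^2$, he uses a constant. Letting $n\to\infty$ and then $\Delta'\to\Delta(R)$, we see that his loss comes arbitrarily close to the claimed value. This completes the proof of Theorem 2. ∎

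## Appendix

### A. Least-squares residuals

**Lemma 5.** *There is a constant $C$, depending only on $f:\mathcal X\times\mathcal Y\to\mathbb R$ and its domain, such that the following holds for every distribution $\nu$ of $(X,Y)$.*

*(a) There are $g:\mathcal X\to[-C,C]$ and $g':\mathcal Y\to[-C,C]$ such that $\xi=f-g-g'$ satisfies $\mathbb E_\nu[\xi|X]=\mathbb E_\nu[\xi|Y]=0$.*

*(b) For this $\xi$, and for all complex functions $\alpha,\beta$ on $\mathcal X$ and $\alpha',\beta'$ on $\mathcal Y$,*
$$\big|\mathbb E_\nu[\xi\,\alpha'(Y)\beta(X)]\big|\le C\big(\mathbb E_\nu|\alpha(X)-\alpha'(Y)|^2+\mathbb E_\nu|\beta(X)-\beta'(Y)|^2\big).$$

*Proof.* (a) Take a minimizer of $\mathbb E_\nu(f-g-g')^2$, and place the numbers $g(x)$ and $-g'(y)$ on a line. Whenever two consecutive numbers are more than $\max|f|$ apart, shrink the gap to $\max|f|$ by translating all numbers on one side. This does not increase $|f-g-g'|$ at any point.

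After a common translation, we have a minimizer bounded by $(|\mathcal X|+|\mathcal Y|)\max|f|$. Its normal equations are the two stated identities.

(b) The matrix $\nu\xi$ has zero row and column sums. Direct the edge $(x,y)$ from $x$ to $y$ if $\nu\xi>0$, and from $y$ to $x$ if $\nu\xi<0$. Then $|\nu\xi|$ is a circulation, so it is a sum of at most $|\mathcal X||\mathcal Y|$ weighted simple directed cycles. The weight $w$ of a cycle is at most $\nu(x,y)\max|\xi|$ for each of its edges $(x,y)$.

A cycle $x_1\to y_1\to x_2\to\cdots\to y_k\to x_{k+1}=x_1$ contributes
$$w\sum_l\alpha'(y_l)\big(\beta(x_l)-\beta(x_{l+1})\big)=w\sum_l\big(\alpha'(y_l)-\alpha'(y_1)\big)\big(\beta(x_l)-\beta(x_{l+1})\big).$$
By the triangle inequality, its modulus is at most
$$w\Big(\sum|\alpha(x)-\alpha'(y)|\Big)\Big(\sum|\beta(x)-\beta'(y)|\Big)\le kw\sum\big(|\alpha(x)-\alpha'(y)|^2+|\beta(x)-\beta'(y)|^2\big),$$
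where the sums run over the $2k$ edges of the cycle. Use the bound on $w$ and sum over the cycles. ∎

### B. Removing a small error

Continuity of information complexity at zero error is due to [19]; see also [31]. We prove the variant needed here.

**Lemma 6.** *Suppose that for every $\varepsilon>0$ there is a single-letter protocol with $\mathrm{ic}(U)\le R+\varepsilon$ and $\Pr\big(f(X,Y)\ne g(X,U)\oplus g'(Y,U)\big)\le\varepsilon$. Then $R_\oplus\le R$.*

*Proof.* Let $P_{\min}$ be the least positive value of $P$. In a protocol, $P_{U|XY}(u|x,y)$ is a function of $(u,x)$ times a function of $(u,y)$. So we can write
$$B:=\log\frac{P_{XY|U}(X,Y|U)}{P(X,Y)}=\lambda(X,U)-\lambda'(Y,U).$$
We have $B\le\log(1/P_{\min})$ and $\Pr(B<-b)\le2^{-b}$. Hence $\mathbb E|B|\le c:=\log(e/P_{\min})$.

Fix an integer $k$, and extend the protocol as follows. Alice announces an independent uniform $N\in\{0,\ldots,k-1\}$. The parties then announce $\lfloor(\lambda+N)/k\rfloor$ and $\lfloor(\lambda'+N)/k\rfloor$. They exchange their inputs if these two numbers differ, or if the conditional error probability given $U$ is at least $P_{\min}2^{-k}$. An exchange has probability at most
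$$\tau=\frac{c+1}k+\frac{\varepsilon2^k}{P_{\min}}.$$

After an exchange, they can output correctly. If there is no exchange, then $|B|<k$, so $P_{XY|U}(X,Y|U)>P_{\min}2^{-k}$. This exceeds the conditional error probability, so the original outputs are correct. The extended protocol therefore has zero error.

In the absence of an exchange, the added messages are determined by $(U,N)$ and either one of the inputs. For $\tau\le1/2$, the information cost thus grows by at most $2h(\tau)+\tau\log(|\mathcal X||\mathcal Y|)$. Let $\varepsilon\to0$ and then $k\to\infty$. ∎

## References

[1] S. Arimoto, "On the converse to the coding theorem for discrete memoryless channels," *IEEE Trans. Inf. Theory*, 1973.

[2] G. Dueck and J. Körner, "Reliability function of a discrete memoryless channel at rates above capacity," *IEEE Trans. Inf. Theory*, 1979.

[3] Y. Oohama, "Exponential strong converse for source coding with side information at the decoder," *Entropy*, 2018.

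[4] W. Gu and M. Effros, "A strong converse for a collection of network source coding problems," *ISIT*, 2009.

[5] H. Tyagi and S. Watanabe, "Strong converse using change of measure arguments," *IEEE Trans. Inf. Theory*, 2020.

[6] S. Watanabe, "Tight exponential strong converses for lossy source coding with side-information and distributed function computation," arXiv:2504.16380.

[7] D. Suruga, "The exact communication threshold for parallel repetition," arXiv:2611.01339.

[8] R. Ahlswede and I. Csiszár, "To get a bit of information may be as hard as to get full information," *IEEE Trans. Inf. Theory*, 1981.

[9] R. Cleve, W. Slofstra, F. Unger, and S. Upadhyay, "Perfect parallel repetition theorem for quantum XOR proof systems," *Comput. Complexity*, 2008.

[10] T. Lee, A. Shraibman, and R. Špalek, "A direct product theorem for discrepancy," *CCC*, 2008.

[11] H. Yu, "Strong XOR lemma for communication with bounded rounds," *FOCS*, 2022.

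[12] S. Iyer and A. Rao, "XOR lemmas for communication via marginal information," arXiv:2312.03076.

[13] P. Sawettamalya and H. Yu, "Strong XOR lemma for information complexity," arXiv:2411.13015.

[14] A. A. Sherstov, "Optimal XOR lemmas for information complexity," arXiv:2611.30432.

[15] A. Chakrabarti and O. Regev, "An optimal lower bound on the communication complexity of Gap-Hamming-Distance," *SIAM J. Comput.*, 2012.

[16] A. A. Sherstov, "The communication complexity of gap Hamming distance," *Theory Comput.*, 2012.

[17] U. Hadar, J. Liu, Y. Polyanskiy, and O. Shayevitz, "Communication complexity of estimating correlations," *STOC*, 2019.

[18] P. Sawettamalya, "An optimal gap-majority lemma for bounded-round communication," arXiv:2610.22313.

[19] M. Braverman, A. Garg, D. Pankratov, and O. Weinstein, "From information to exact communication," *STOC*, 2013.

[20] N. Ma and P. Ishwar, "Some results on distributed source coding for interactive function computation," *IEEE Trans. Inf. Theory*, 2011.

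[21] B. Barak, M. Braverman, X. Chen, and A. Rao, "How to compress interactive communication," *SIAM J. Comput.*, 2013.

[22] M. Braverman, S. Garg, and D. P. Woodruff, "The coin problem with applications to data streams," *FOCS*, 2020.

[23] C. Stein, "A bound for the error in the normal approximation to the distribution of a sum of dependent random variables," *Proc. Sixth Berkeley Symp.*, 1972.

[24] M. Braverman and A. Rao, "Information equals amortized communication," *IEEE Trans. Inf. Theory*, 2014.

[25] C. T. Li and V. Anantharam, "A unified framework for one-shot achievability via the Poisson matching lemma," *IEEE Trans. Inf. Theory*, 2021.

[26] I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed., Cambridge Univ. Press, 2011.

[27] Z. Zhang and T. Berger, "Estimation via compressed information," *IEEE Trans. Inf. Theory*, 1988.

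[28] M. Braverman, A. Rao, O. Weinstein, and A. Yehudayoff, "Direct products in communication complexity," *FOCS*, 2013.

[29] M. Sion, "On general minimax theorems," *Pacific J. Math.*, 1958.

[30] G. Pisier, "Grothendieck's theorem, past and present," *Bull. Amer. Math. Soc.*, 2012.

[31] Y. Dagan, Y. Filmus, H. Hatami, and Y. Li, "Trading information complexity for error," *Theory Comput.*, 2018.
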